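# Vertex cover in dynamic streams: exact solutions in O(k²) bits, and the necessity of randomness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Naidu and Shah gave a randomised one-pass algorithm that finds an α-approximate minimum vertex cover in a dynamic graph stream using O(n²/α²) bits, for α ≤ n^{1−δ}. We show that the same space suffices to find an *exact* minimum vertex cover whenever its size is at most n/α. This holds for every α ≤ n/log⁵n, with failure probability 2^{−n/α}.

Naidu and Shah also asked whether the extra factor log α in the best deterministic algorithm is necessary. We prove that it is for α ≥ n^{7/8+ε}, even on simple graphs where all insertions precede all deletions.

## 1. Introduction

A dynamic stream is a sequence of edge insertions and deletions on a vertex set V of size n. The graph is simple at all times. We write opt for the minimum size of a vertex cover of the final graph. All algorithms make one pass, and logarithms are to base 2.

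### Previous results

**Approximation.** Dark and Konrad [DK20] proved that a randomised α-approximation needs Ω(n²/α²) bits, stating the bound for α = n^ε. They also gave a deterministic algorithm using O((n²/α²) log α) bits.

Naidu and Shah [NS22] gave a randomised algorithm using O_δ(n²/α²) bits for α ≤ n^{1−δ}, with failure probability 1/poly(n). They asked whether the logarithmic factor can be removed deterministically, or whether a deterministic lower bound shows that it is necessary.

**Exact solutions.** Deciding whether opt ≤ k needs Ω(k²) bits, even with randomness and without deletions [CCHM15]. To our knowledge, the best upper bounds were O(k² log n) bits without deletions [CCHM15] and O(k² polylog n) bits with deletions [CCE+16]. See [CC19] for a summary.

### New results

**Theorem 1.** For all 1 ≤ k ≤ n there is a randomised dynamic streaming algorithm using O(k² + log¹⁰n) bits with the following guarantee. With probability at least 1 − 2^{−k}, it outputs a minimum vertex cover if opt ≤ k, and otherwise reports that opt > k. The space bound includes the random seeds and the post-processing.

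For k ≥ log⁵n this matches the Ω(k²) lower bound. It improves the previous upper bound even for insertion-only streams. Taking k = ⌈n/α⌉, and returning V when opt > k, strengthens the main theorem of [NS22].

**Corollary 2.** For every 1 ≤ α ≤ n/log⁵n, an α-approximate minimum vertex cover can be found in O(n²/α²) bits with failure probability at most 2^{−n/α}. The implied constant is absolute. On success, the cover is exactly minimum whenever opt ≤ n/α.

Our second theorem answers the question of Naidu and Shah.

**Theorem 3.** For every ε ∈ (0, 1/8) there is η > 0 such that the following holds for all large n and all n^{7/8+ε} ≤ α ≤ ηn. Suppose a dynamic streaming algorithm always outputs a vertex cover, and on every stream the cover is α-approximate with probability at least 1/2. Then it uses at least

$$\eta\,\frac{n^2}{\alpha^2}\log\alpha$$

bits. This holds even for bipartite streams in which each edge is inserted at most once and all insertions precede all deletions.

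In this range the deterministic space complexity is therefore Θ((n²/α²) log α), and the algorithm of Dark and Konrad is optimal.

There are two limitations. The post-processing in Theorem 1 takes exponential time. Theorem 3 rules out a deterministic version of the Naidu–Shah theorem, but it leaves the deterministic complexity open for smaller α.

## 2. The algorithm

We simulate the classical branching algorithm for vertex cover, which [CC19] simulates using 2^k passes. Its search tree has only 2^{O(k)} nodes. So one sketch can serve the whole search if it answers each query with error 2^{−Ω(k)}.

When the uncovered part of the graph is dense, sampling finds an uncovered edge. When it is sparse, a bilinear sketch over 𝔽₂ recovers it.

We may assume that n is large. By increasing k, we may also assume that k ≥ log⁵n. It then suffices to use O(k²) bits. Let G be the final graph and put

$$d=\lfloor k/\log(n+1)\rfloor .$$

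Then d ≤ k/8, d = Ω(k/log n), and there are at most (n+1)^d ≤ 2^k vertex sets of size at most d.

A graph is *light* if it has maximum degree at most d and at most kd edges. There are at most (n+1)^{2kd} ≤ 2^{2k²} light graphs on V. A graph is *dense* if, after deleting any set of at most d vertices, its maximum degree still exceeds d.

### 2.1 Dense remainders

We use the induced-subgraph sampling of [CCE+16] together with standard ℓ₀-sampling (cf. [JST11]).

**Lemma 4.** Using O(k log⁵n) bits, one can compute a set M of edges of G with the following property. With probability at least 1 − 2^{−2k}, for every H ⊆ V such that |H| ≤ k and G − H is dense, M contains an edge of G − H.

*Proof.* In one trial, choose U ⊆ V by including each vertex 4-wise independently with probability q. Here q is a power of two in [1/(8k), 1/(4k)].

For each rate 2^{−h}, with 1 ≤ h ≤ 2 log n + 2, choose a pairwise independent sample of vertex pairs at that rate. Maintain the number of sampled edges of G[U] and the XOR of their names. If some final count equals one, the corresponding XOR is an edge of G[U], and the trial returns it. A trial uses O(log²n) bits, including seeds.

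Suppose G[U] has m ≥ 1 edges. Some rate π lies in [1/(4m), 1/(2m)]. Hence the trial returns an edge with probability at least mπ(1 − mπ) ≥ 1/8.

Now fix H with G − H dense. Choose v₁, …, v_d successively so that v_i has degree more than d in G − H − {v₁, …, v_{i−1}}, and keep d of those edges at each v_i. This gives a subgraph F of G − H with d² edges and maximum degree at most 2d.

For e ∈ F, consider the event that U avoids H and e is the only edge of F inside U. By a union bound, its probability is at least

$$q^2(1-kq-4dq-d^2q^2)\ge q^2/2 .$$

These events are disjoint. So a trial returns an edge of G − H with probability at least d²q²/16 = Ω(1/log²n).

Let M collect the outputs of O(k log³n) independent trials, and take a union bound over the at most (n+1)^k sets H. ∎

### 2.2 Light remainders

A distribution on 𝔽₂^m is *λ-biased* if every nonzero linear form has bias at most λ under it. Such a distribution can be generated from O(log m + log(1/λ)) random bits, and each coordinate can be computed in that much space [AGHP92]. By Parseval's identity, an event determined by t linear forms has probability within 2^{t/2}λ of its probability under the uniform distribution.

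**Lemma 5.** There is an O(k²)-bit sketch supporting queries Test(H, R), where |H| ≤ 2k and R is a light graph on V∖H. For each fixed H, with probability at least 1 − 2^{−7k}, the following holds for all light R: Test(H, R) accepts if and only if G − H = R.

*Proof.* Identify graphs with their adjacency matrices over 𝔽₂. Put w = 102k. Draw P, Q ∈ 𝔽₂^{w×n} independently from a 2^{−2w²}-biased distribution. Store the two seeds and maintain PGQᵀ. This takes O(k²) bits.

The test accepts if

$$y^{\mathsf T}P(G+R)Q^{\mathsf T}z=0$$

for all y, z ∈ 𝔽₂^w such that yᵀP and zᵀQ vanish on H. It can be evaluated in O(k²) bits.

Let D_R be the restriction of G + R to the rows and columns outside H. If D_R = 0, the test accepts. Suppose instead that D_R has rank r ≥ 1.

*One false candidate.* First let P and Q be uniform, and condition on their columns in H. Choose u = 100k linearly independent permitted vectors y, and likewise for z. Outside H, the vectors yᵀP and zᵀQ form independent uniform matrices P′ and Q′ with u rows. Acceptance implies P′D_R Q′ᵀ = 0.

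Put ρ = min(r, u). The matrix P′D_R contains ρ independent uniform columns. If its rank is below ρ/2, then more than ρ/2 of these columns lie in the span of their predecessors, and that span has dimension below u/2. This has probability at most 2^{ρ−uρ/4}. If its rank is at least ρ/2, then P′D_R Q′ᵀ = 0 with probability at most 2^{−uρ/2}. So the test accepts with probability at most 2^{−20kρ}.

For fixed Q, acceptance is determined by at most 2kw + w² ≤ 2w² linear forms in P. The same holds with P and Q exchanged. Replacing the two matrices by their small-bias versions, one at a time, therefore adds at most 2·2^{−w²} to this probability.

*Counting candidates.* We claim that at most 2^{12kr} light graphs R have rank D_R = r. Fix one of them, R₀. For any other, the matrix Y = R + R₀ has rank at most 2r, and it has at most 2d ones in each row and column.

If Y_{I,J} is a largest nonsingular submatrix, then

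$$Y=Y_{*,J}\,Y_{I,J}^{-1}\,Y_{I,*}.$$

So Y is determined by at most 4r of its rows and columns, together with their indices. Each has at most (n+1)^{2d+1} ≤ 2^{3k} descriptions, which proves the claim.

A union bound now gives failure probability at most

$$\sum_{r=1}^{100k}2^{12kr-20kr}+2^{2k^2}\big(2^{-2000k^2}+2\cdot2^{-w^2}\big)\le 2^{-7k}.\qquad\blacksquare$$

### 2.3 Proof of Theorem 1

Run the two sketches independently. After the stream, call Search(∅), where "first" refers to any fixed order.

> **Search(H).**
> 1. For every Z ⊆ V with |Z| ≤ d, record H ∪ Z if Test(H ∪ Z, empty graph) accepts.
> 2. If |H| = k, return.
> 3. If M has an edge disjoint from H, let uv be the first one. Otherwise, find the first pair (Z, R) such that |Z| ≤ d, R is a light graph with at least one edge, and Test(H ∪ Z, R) accepts. Let uv be the first edge of R. If there is no such pair, return.
> 4. Call Search(H + u) and Search(H + v).

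Output a smallest recorded set if it has size at most k. Otherwise report opt > k.

We store only the best recorded set, the recursion stack, and the current pair (Z, R). This takes O(k log n + kd log n) = O(k²) bits.

Fix an M with the property in Lemma 4. Consider the *ideal execution*, in which every test is answered correctly. It does not depend on P or Q. It has fewer than 2^{k+1} nodes, so at most 2^{2k+1} sets occur as the first argument of a test. By Lemma 5, the real execution equals the ideal one except with probability 2^{2k+1−7k}. Since 2^{−2k} + 2^{1−5k} ≤ 2^{−k}, it remains to show that the ideal execution is correct.

Every recorded set is a vertex cover, so the answer is correct when opt > k.

Suppose C is a minimum vertex cover and |C| ≤ k. Every branching edge belongs to G, so we can always follow a branch that stays inside C. We reach a leaf H ⊆ C. If |H| = k, then H = C, and C is recorded.

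Otherwise step 3 found no edge. Then M has no edge of G − H, so G − H is not dense. Hence some Z with |Z| ≤ d leaves G − H − Z with maximum degree at most d. This graph is covered by C, so it has at most kd edges and is light. Since step 3 found no pair, it has no edges at all.

Thus H ∪ Z is a vertex cover, and |C| ≤ |H| + d. It follows that |C∖H| ≤ d, so step 1 records C. ∎

## 3. The lower bound

### 3.1 Overview and parameters

Suppose first that parallel edges were allowed. Take a random k × k grid of edges and insert x_c ∈ {0, …, L−1} copies of each grid edge c. An algorithm with far fewer than k² log L bits confuses x with many vectors x′. For most c, some such x′ has x′_c > x_c.

Let H contain all grid vertices except the endpoints of c, and delete the x_c known copies of c. Then H covers the graph. But the algorithm cannot exclude that a copy of c remains, so it must cover c as well. This use of a small cover to discard other entries follows the Augmented Bi-Index reduction of [DK20].

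We need to remove the parallel edges and also hide the location of c. To do so, we place each copy inside a fresh random graph. We show that a copy can usually be replaced, without changing the algorithm's state, in any of three ways:

- by changing edges at its left endpoint;
- by changing edges at its right endpoint;
- by a change that, away from O(k) fixed vertices, only adds edges.

Fix ε ∈ (0, 1/8) and 2 ≤ k ≤ n^{1/8−ε}. Put

$$N=\lfloor n/2\rfloor,\qquad L=\lfloor n^{\varepsilon}\rfloor,\qquad \beta=\tfrac1{100},\qquad S=\tfrac{\beta}{2}k^2\log L,$$

$$\gamma=\frac1{k^2L^2},\qquad T=4k^4L^3,\qquad p=\frac1{LT},\qquad \ell=pN,\qquad \delta=p+\sqrt{2S/\ell}.$$

Every o(1) below tends to zero as n → ∞, uniformly in k and in the algorithm. Our choices give

$$\ell\ge k^4L^4/9,\qquad k\delta=o(1),\qquad 2^{S+k^2}L^{-\beta k^2}=o(1).\tag{1}$$

Graphs are subsets of [N] × [N], and we call their vertices *rows* and *columns*. A *p-random* set contains each element independently with probability p. We write TV for total variation distance.

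**The hard distribution.** Let E₁, …, E_T be independent p-random graphs, and put E_{<t} = E₁ ∪ … ∪ E_{t−1}. For sets G_t ⊆ E_t and a vertex set H, define the stream σ(G₁, …, G_T; H) as follows.

1. For t = 1, …, T, insert G_t∖E_{<t}, ordered by column and then by row. Call this *slot t*.
2. Delete, in a fixed order, every inserted edge that does not touch H.

In the hard distribution, the G_t are independent uniform subsets of the E_t. The set H consists of 2k − 2 rows and 2k − 2 columns, drawn independently and uniformly. The final graph has opt < 4k.

**Proposition 6.** Let n be large. Suppose a deterministic algorithm has at most 2^S states. Suppose it outputs a vertex cover on every bipartite stream consisting of distinct insertions followed by deletions. Then, on the hard distribution, its output has at most N/2 vertices with probability at most 1/8.

*Proof of Theorem 3 from Proposition 6.* Put k = ⌊n/(20α)⌋, and suppose an algorithm uses fewer than η(n/α)² log α bits. Fix its random choices. Adding an update counter of O(log n) bits makes its transitions depend only on the state and the update.

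For small enough η = η(ε), we have k ≥ 2, and the resulting deterministic algorithm has at most 2^S states. It always outputs a vertex cover.

On the hard distribution, an α-approximate cover has at most 4kα ≤ N/2 vertices. This distribution does not depend on the algorithm. Averaging Proposition 6 over the random choices bounds the success probability by 1/8, a contradiction. ∎

### 3.2 Replacing one edge

**Lemma 7.** Let g map subsets of [N] to a set of size at most 2^S. For Y ⊆ [N] and u ∈ [N], let Δ(Y, u) be the TV distance between g(B) and g(B + u), where B is a uniform subset of Y. If Y is p-random and u is independent and uniform, then 𝔼Δ(Y, u) ≤ δ.

*Proof.* Fix Y and let B be a uniform subset of Y. The indicators 1[u ∈ B], for u ∈ Y, are independent. So their mutual informations with g(B) sum to at most S. By Pinsker's inequality, the term for u is at least Δ(Y − u, u)²/2. Cauchy–Schwarz gives

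$$\sum_{u\in Y}\Delta(Y-u,u)\le\sqrt{2S|Y|}.$$

The event u ∈ Y has probability p. On its complement, change variables from Y to Y + u. This gives

$$\mathbb E\,\Delta(Y,u)\le p+\frac{1-p}{pN}\,\mathbb E\sum_{u\in Y}\Delta(Y-u,u)\le p+\sqrt{2S/\ell}.\qquad\blacksquare$$

A *column program* reads the columns of a graph G in order, starting from a fixed state. Its state after column j is a function of j, the previous state, and the edges of G in column j. Each state takes at most 2^S values. Write tr(G) for the sequence of states, called the *trace*, and f(G) for the last state.

**Lemma 8 (monotone replacement).** Fix a column program. Let E be a p-random graph and B a uniform subset of E. Independently, choose a uniform edge e = (i, j), a tuple I₀ of k − 1 uniform rows, and a tuple J₀ of k − 1 uniform columns.

With probability at least 1 − 2β − o(1), there is a set B* ⊆ E such that f(B*) = f(B + e) and B* contains every edge of B that does not touch I₀ ∪ J₀.

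*Proof.* At a cost of o(1), condition on the tuples I = (i, I₀) and J = (j, J₀) having distinct entries. Put A = {i} × J. Then A ∩ E = ∅ with probability 1 − o(1). We will extend e to the whole star A, and then exchange this star for other edges.

**Step 1: extending e to A.** Given (E, I, J), compare the laws of

$$\big(B\text{ outside the columns }J_0,\ \mathrm{tr}(B+e)\big)\quad\text{and}\quad\big(B\text{ outside the columns }J_0,\ \mathrm{tr}(B\cup A)\big).\tag{2}$$

We claim that their expected TV distance is at most 2kδ, which is o(1).

Add the edges (i, j′), for j′ ∈ J₀, one at a time in decreasing order of j′. Two consecutive hybrids differ only in the transition at column j′, and the contents of that column are not recorded in (2). So their distance is at most the average, over the state s entering column j′, of the distance between the exit states with and without (i, j′).

If j > j′, then given J, the state s is independent of i and of column j′ of E. Lemma 7 bounds the expected distance by δ.

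If j < j′, Lemma 7 applied to column j shows that omitting e changes the law of s by expected distance at most δ. With e omitted, the previous argument applies. The bound is therefore 2δ. Summing over j′ proves the claim.

For graphs G ⊆ F, call an edge a ∈ G *removable in (F, G)* if some subset of F − a agrees with G outside the column of a and has the same trace as G. Put F = E ∪ A and G = B ∪ A.

By the claim, with probability 1 − o(1) the second pair in (2) lies in the support of the first. Then some B′ ⊆ E satisfies tr(B′ + e) = tr(G). For any j′ ∈ J₀, replacing column j′ of G by column j′ of B′ preserves the trace. If also A ∩ E = ∅, this shows that every edge of A − e is removable. The entries of J are exchangeable and k ≥ 2, so

$$\text{with probability }1-o(1),\text{ every edge of }A\text{ is removable in }(F,G).\tag{3}$$

**Step 2: changing the experiment.** Consider a second experiment. Let F be p-random, let G be a uniform subset of F, and let I be a uniform k-tuple of distinct rows, with first entry i. Let J be a uniform k-tuple of distinct G-neighbours of i. Abort if some row of I has degree below k, which has probability o(1).

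Outside the abort event, the likelihood ratio of (F, G, I, J) in the first experiment to that in the second is

$$\frac{(\deg_G i)_k}{(N)_k\,(p/2)^k},$$

where (m)_k is the falling factorial. In the second experiment, deg_G i is binomial with mean ℓ/2. By (1) and Chebyshev's inequality, it equals (1 + o(1/k))ℓ/2 with probability 1 − o(1). The ratio is then 1 + o(1).

So the two experiments are within TV distance o(1). In particular, (3) holds in the second experiment, where we now work.

**Step 3: exchanging the star.** In each row of I₀, choose a uniform k-tuple of distinct edges of G. Together with A, these form a k × k array 𝐀. Its first row is A and its first entry is e. Put K = G∖𝐀.

Given (F, K, I), the array 𝐀 is uniform among arrays that list k distinct edges of F∖K in each row of I. Indeed, all these arrays give graphs G with the same row degrees, so they have equal probability.

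With probability 1 − o(1), every row of I contains at least ℓ/4 + k edges of F∖K. Fix such a triple (F, K, I). For each possible value v of f(G), define

$$W_v=\{a:\ \Pr[a\in\mathbf A\mid F,K,I,\ f(G)=v]>\beta\}.$$

Each row contains at most k/β edges of W_v.

Now fix v, without conditioning on f(G), and expose the entries of 𝐀 one at a time. Each lies in W_v with conditional probability at most 4k/(βℓ) ≤ 1/L. A union bound over v and over sets of positions gives

$$\Pr\big[\,|\mathbf A\cap W_{f(G)}|\ge\beta k^2\,\big]\le 2^{S+k^2}L^{-\beta k^2}=o(1).$$

Permuting I together with the rows of 𝐀, or permuting the entries within a row, preserves both the law of the experiment and the set W_{f(G)}. Hence Pr[e ∈ W_{f(G)}] ≤ β + o(1).

Let 𝐀′ be a conditionally independent copy of 𝐀 given (F, K, I, f(G)), and put G′ = K ∪ 𝐀′. Then f(G′) = f(G), and

$$\Pr[e\in\mathbf A']\le \Pr[e\in W_{f(G)}]+\beta\le 2\beta+o(1).$$

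Also, (F, G′, I, 𝐀′) has the same law as (F, G, I, 𝐀). By (3), with probability 1 − o(1) every edge in the first row of 𝐀′ is removable in (F, G′).

Suppose this holds and e ∉ 𝐀′. The edges of G′ ∩ A lie in the first row of 𝐀′ and in distinct columns of J₀. Each removal changes only its own column and preserves the whole trace, so we can perform all these removals at once. Since A has only one edge in each of these columns, the result B* satisfies

$$B^*\subseteq F\setminus A,\qquad f(B^*)=f(G),\qquad B^*\supseteq\{a\in G-e:\ a\text{ does not touch }I_0\cup J_0\}.$$

**Step 4: returning to B + e.** The existence of such a B* is an event about (F, G, I, J). By Step 2, it has probability at least 1 − 2β − o(1) in the first experiment too.

When A ∩ E = ∅, this event says that some B* ⊆ E has f(B*) = f(B ∪ A) and contains all edges of B that do not touch I₀ ∪ J₀. Given (E, I, J), that statement depends only on the second pair in (2). By Step 1, replacing f(B ∪ A) by f(B + e) changes its probability by o(1). ∎

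### 3.3 Planting a grid

Fix an algorithm as in Proposition 6, and extend its transition function arbitrarily to all pairs of a state and an update. Let f_t(s, G) be the state reached from s by inserting G∖E_{<t} in the order used in slot t. For fixed s and E_{<t}, this is a column program.

Choose a *secret*, consisting of rows i₁, …, i_k, columns j₁, …, j_k, a tuple I₀ of k − 1 rows, and a tuple J₀ of k − 1 columns. All these choices are independent and uniform.

Order the *cells* (a, b) ∈ [k]² lexicographically. In this order, give each cell T/k² = 4L/γ consecutive slots. For a slot t of cell (a, b), put e_t = (i_a, j_b).

Let s be a state, let B ⊆ E_t, and put v = f_t(s, B + e_t). Call (s, B) *admissible at t* if both conditions below hold.

**(A)** Let Λ be either endpoint of e_t. Among the sets B′ ⊆ E_t that agree with B on all edges not touching Λ,

$$\#\{B':f_t(s,B'+e_t)=v\}\le 2\,\#\{B':f_t(s,B')=v\}.$$

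This is required for both choices of Λ.

**(B)** Some B* ⊆ E_t has f_t(s, B*) = v and contains every edge of B that does not touch I₀ ∪ J₀.

The left side of (A) counts B itself, so the set on the right is nonempty. We call its members the *Λ-replacements*.

**Lemma 9.** Fix s and E₁, …, E_{t−1}. Over the choice of E_t, a uniform B ⊆ E_t, and the secret, the pair (s, B) is inadmissible with probability at most 2β + o(1).

*Proof.* Lemma 8 handles (B).

For (A), fix Λ and the parts of E_t and B that do not touch Λ. Then f_t(s, ·) is a function of the edges at Λ, and the other endpoint of e_t is uniform. Any two distributions satisfy

$$P_1\{v:P_1(v)>2P_0(v)\}\le2\,\mathrm{TV}(P_0,P_1).$$

By Lemma 7, condition (A) fails with probability at most 2δ for each endpoint. ∎

Draw independent uniform sets B_t ⊆ E_t. For each slot, also toss an independent coin with heads probability γ.

For a vector x ∈ {0, …, L−1}^{[k]²}, define the *x-run* from the initial state s₀ as follows. A slot t of cell c *plants* if

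- its coin is heads,
- (s_{t−1}, B_t) is admissible at t, and
- fewer than x_c earlier slots of c have planted.

If slot t plants, put s_t = f_t(s_{t−1}, B_t + e_t). Otherwise put s_t = f_t(s_{t−1}, B_t).

An x-run may insert the same edge many times, so we convert it to a legal stream. Fix a *target cell* c = (a, b), and put

$$e=(i_a,j_b),\qquad H=I_0\cup J_0\cup\{i_{a'}:a'\ne a\}\cup\{j_{b'}:b'\ne b\}.$$

For a slot t of cell (a′, b′), let Λ_t be the row i_{a′} if a′ ≠ a, and the column j_{b′} otherwise. Thus Λ_t ∈ H for every slot outside the target cell.

If slot t plants, let G_t be a uniformly random Λ_t-replacement. Otherwise let G_t = B_t. In both cases,

$$G_t\subseteq E_t\qquad\text{and}\qquad s_t=f_t(s_{t-1},G_t).\tag{4}$$

**Lemma 10.** Fix x, c, the secret, and E₁, …, E_T. Then (G₁, …, G_T) is within TV distance O(L^{−1/2}) of a sequence of independent uniform subsets of E₁, …, E_T.

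*Proof.* Condition on everything before slot t, and write s = s_{t−1}. If the current cell has reached its quota, then G_t is uniform. Otherwise, for each G ⊆ E_t,

$$2^{|E_t|}\Pr[G_t=G]=1-\gamma\,\mathbf 1[(s,G)\text{ is admissible}]+\gamma\,\rho(G),$$

where

$$\rho(G)=\frac{\#\{B:\ (s,B)\text{ is admissible},\ f_t(s,B+e_t)=f_t(s,G)\}}{\#\{B:\ f_t(s,B)=f_t(s,G)\}}.$$

Both counts range over subsets of E_t that agree with G on the edges not touching Λ_t. If the numerator is nonzero, condition (A) gives ρ(G) ≤ 2.

So the density of G_t with respect to the uniform distribution lies in [1 − γ, 1 + 2γ]. By averaging, this remains true when we condition only on G₁, …, G_{t−1}.

The conditional relative entropy from uniform, in nats, is at most the χ²-divergence, which is at most 4γ². By the chain rule, the total is at most 4γ²T = 16/L. Pinsker's inequality finishes the proof. ∎

### 3.4 Proof of Proposition 6

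Choose x and the target cell c uniformly, independently of each other and of the sets E_t, the sets B_t, the coins, and the secret. We show that three events are likely.

**Event 1: e lies in no E_t.** This fails with probability at most pT = 1/L.

**Event 2: the target cell is full.** Let x⁺ be x with x_c replaced by L − 1. Call c *full* if the x⁺-run plants L − 1 times in c.

Fix x and c, and apply Lemma 10 to the x⁺-run. By (4), its state s_{t−1} is a function of E₁, …, E_{t−1} and G₁, …, G_{t−1}. If these G's were exactly uniform, then given E₁, …, E_{t−1}, that state would be independent of E_t, B_t and the secret. So Lemmas 9 and 10 show that each slot is inadmissible with probability at most 2β + o(1).

A slot's coin is independent of its admissibility. The expected number of inadmissible slots of c that show heads is therefore at most (2β + o(1))·4L. By Markov's inequality, this number is below 2L except with probability 4β + o(1).

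The total number of heads in c has mean 4L, and it is at least 3L with probability 1 − o(1). When both bounds hold, more than L slots of c are admissible and show heads, so c is full. Thus Event 2 fails with probability at most 4β + o(1).

**Event 3: the target cell is ambiguous.** Fix the sets E_t and B_t, the coins, and the secret. Let Φ(x) be the final state of the x-run. It does not depend on the target cell.

Call a cell c *ambiguous for x* if some x′ satisfies

$$\Phi(x')=\Phi(x),\qquad x'_{c'}=x_{c'}\ \text{ for all }c'<c,\qquad x'_c>x_c .$$

If c is not ambiguous, then x_c is the largest value compatible with Φ(x) and the earlier coordinates. Hence x is determined by Φ(x), the set of ambiguous cells, and its values on those cells.

The fraction of vectors x with at least βk² unambiguous cells is therefore at most 2^{S+k²}L^{−βk²} = o(1). Since c is uniform, Event 3 fails with probability at most β + o(1).

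**Claim.** If all three events hold, the output on σ(G₁, …, G_T; H) contains an endpoint of e.

*Proof.* Let x′ witness that c is ambiguous. In cell c, the x-run and the x′-run each follow the x⁺-run until their quotas are reached. Since c is full, there is a first slot t* of c in which the x′-run plants and the x-run does not. The two runs agree before t*.

From t* on, the x-run plants only outside c, where Λ_t ∈ H. Therefore

$$G_t\text{ and }B_t\text{ agree on all edges not touching }H,\quad\text{for every }t\ge t^*.\tag{5}$$

Define a second sequence of graphs from the x′-run.

- For t < t*, put G′_t = G_t.
- Put G′_{t*} = B_{t*} + e.
- If a slot t > t* plants and belongs to c, let G′_t be the set B* given by (B).
- If a slot t > t* plants and belongs to another cell, let G′_t be a Λ_t-replacement.
- For every other t > t*, put G′_t = B_t.

Inserting the sets G′_t∖E_{<t} in order reproduces the states of the x′-run. It therefore ends in the state Φ(x′) = Φ(x). By (4), the insertions of σ end in this same state.

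No edge is inserted twice in the second sequence. Indeed, the sets E_t∖E_{<t} are disjoint, and the only inserted edge outside them is e. By Event 1, e lies in no E_t, so it is inserted exactly once, in slot t*.

By (5), condition (B), and the choice of Λ_t, each G′_t contains every edge of G_t that does not touch H. So the deletions of σ are also legal after the second sequence of insertions. They do not delete e, because σ never inserts it.

We have two legal streams that end in the same state, and e belongs to the final graph of the second. Their common output must cover e. ∎

The three events hold together with probability at least 1 − 5β − o(1). By Lemma 10, we may replace G₁, …, G_T by independent uniform subsets of E₁, …, E_T at a further cost of o(1). After this replacement, the output on σ(G₁, …, G_T; H) covers e with probability at least 0.94, for large n.

The stream now has exactly the hard distribution. Moreover, e is a uniform edge independent of the stream, because H is built from the other coordinates of the secret. A set of at most N/2 vertices covers such an edge with probability at most 1/2.

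Let θ be the probability that the output has at most N/2 vertices. Then 0.94 ≤ 1 − θ/2, so θ ≤ 0.12 < 1/8. This proves Proposition 6, and hence Theorem 3. ∎

## References

[AGHP92] N. Alon, O. Goldreich, J. Håstad, R. Peralta. Simple constructions of almost k-wise independent random variables. *Random Structures & Algorithms* 3(3):289–304, 1992.

[CC19] R. Chitnis, G. Cormode. Towards a theory of parameterized streaming algorithms. *IPEC* 2019. arXiv:1911.09650.

[CCE+16] R. Chitnis, G. Cormode, H. Esfandiari, M. Hajiaghayi, A. McGregor, M. Monemizadeh, S. Vorotnikova. Kernelization via sampling with applications to finding matchings and related problems in dynamic graph streams. *SODA* 2016. arXiv:1505.01731.

[CCHM15] R. Chitnis, G. Cormode, M. Hajiaghayi, M. Monemizadeh. Parameterized streaming: maximal matching and vertex cover. *SODA* 2015. arXiv:1405.0093.

[DK20] J. Dark, C. Konrad. Optimal lower bounds for matching and vertex cover in dynamic graph streams. *CCC* 2020. arXiv:2005.11116.

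[JST11] H. Jowhari, M. Sağlam, G. Tardos. Tight bounds for L_p samplers, finding duplicates in streams, and related problems. *PODS* 2011.

[NS22] K. K. Naidu, V. Shah. Space optimal vertex cover in dynamic streams. *APPROX/RANDOM* 2022. arXiv:2209.05623.
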